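\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{Time of arrival operator in the momentum space for non-uniform fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-adjoint time operator, exactly conjugate to the Hamiltonian, is constructed for every sufficiently smooth force with one component lying between two positive constants. The field need not be close to a uniform one, either locally or at infinity. In every state the operator gives the time of arrival in the momentum space with an error of order $\hbar$, and this order is optimal. Interacting particles, curved screens and Dirac particles in electric fields are covered, and so, with a weaker error bound, are Dirac particles in plane-symmetric gravitational fields. A necessary and sufficient commutator condition for the existence of a time operator is also proved.
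\end{abstract}

\section{Introduction}

Quantum mechanics predicts the value that an observable takes at a given time. It has no equally general rule for the time at which the observable takes a given value. Ideally such a time would be represented by a self-adjoint operator $T$ satisfying
\be U_t^*TU_t=T-t,\qquad U_t=e^{-itH/\hbar},\label{cov}\ee
domains included. We reserve the name \emph{time operator} for such a $T$. Equation (\ref{cov}) is equivalent to the Weyl form of $[H,T]=i\hbar$, the strongest notion in the hierarchy of Arai and Hiroshima \cite{AH}.

Kijowski \cite{Kij} solved the arrival problem for a free particle and a flat screen, at the price of modifying the commutation relation. Schlichtinger and Jadczyk \cite{SJ} pointed out that no modification is needed in a uniform field if the screen is placed in the momentum space. For a constant force $F$ along the first axis, Heisenberg's equation $dp_1/dt=F$ gives $T=-p_1/F$, up to a sign convention. They also treated the Dirac particle in uniform electric and gravitational fields, and asked whether these examples extend to weakly non-uniform fields.

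Partial answers can be extracted from the literature. For short-range perturbations of a uniform field, wave operators make $H$ unitarily equivalent to the Stark Hamiltonian \cite{AvH,Her,AIIS}, so its time operator can be carried over. In one dimension absolute continuity of the spectrum is known for many non-decaying perturbations \cite{Ben,CK}. These results bear on the existence of $T$, but do not identify an event whose time it measures. The formula of Richard and Tiedra de Aldecoa \cite{RT}, when applied to the momentum, requires the translates of $H$ to commute with each other, and this forces $F$ to be constant. Brunetti and Fredenhagen \cite{BF} associated a positive operator valued measure (POVM) with any effect. They computed its first moment assuming an absolutely continuous spectrum of constant finite multiplicity and a smooth, positive energy kernel. Beau et al.\ \cite{Beau} dispense with an operator and define the time of arrival at a given momentum directly through the probability flux.

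Suppose now that $F=-\partial_1V$ depends on the position, with
\be b\le F\le\Lambda b,\qquad |\partial_1^jF|\le b/\ell^{\,j}\quad(j=1,2,3),\label{force}\ee
where $b,\ell>0$ and $\Lambda\geq1$ are arbitrary. Classically $p_1$ is strictly increasing, so the particle has reached the screen $p_1=0$ by the time $t$ exactly when $p_1(t)\ge0$.

\emph{We show that under (\ref{force}) there is an explicit time operator $T$ such that, for every normalized state $\psi$,}
\be \int_\BR\big|\mathrm{Prob}_\psi(T\le t)-\mathrm{Prob}_\psi(p_1(t)\ge0)\big|\,dt\le C(\Lambda)\,\frac{\hbar}{b\ell}.\label{main}\ee
\emph{The constant does not depend on the state, the mass or the dimension. Unless $\partial_1F\equiv0$, no assignment of arrival time distributions to states achieves an error $o(\hbar)$.}

This answers the question of \cite{SJ} without assuming that the non-uniformity is weak. Our $T$ is the first moment of the Brunetti--Fredenhagen POVM for a slab in the momentum space. What is new, to our knowledge, is its self-adjointness under (\ref{force}) alone, the bound (\ref{main}) together with its optimality, and the existence criterion of Theorem \ref{crit}.

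Section 2 discusses the obstacles to the existence of time operators and proves the criterion. Section 3 gives the construction and its physical interpretation. Section 4 treats the Dirac particle, and Section 5 describes the eigenfunctions.

\section{On the obstacles to the existence of a time operator}

All Hilbert spaces are separable. For a self-adjoint operator $A$ we write $\one(A\ge a)$, etc., for its spectral projections, and we set
\be \theta=\one(A\ge0),\quad\theta^\perp=1-\theta,\quad w=1+|A|,\quad q_\psi(t)=\|\theta U_t\psi\|^2.\ee

By the Stone--von Neumann theorem, a time operator exists if and only if $H$ has purely absolutely continuous spectrum of constant multiplicity on the whole of $\BR$. Pauli's objection to semibounded Hamiltonians is thus only one of the obstacles. Mourre's method \cite{Mou,ABG} is the standard way to exclude singular spectrum. We show that it also excludes changes of multiplicity.

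Recall that $H$ is of class $C^2(A)$ if $s\mapsto e^{isA}(H-i)^{-1}e^{-isA}$ is strongly $C^2$. A strict Mourre estimate on an interval $I$ is the inequality
\be \one_I(H)\,i[H,A]\,\one_I(H)\ge c\,\one_I(H),\qquad c>0.\label{mourre}\ee

\begin{theorem}\label{crit}
A self-adjoint operator $H$ has a time operator if and only if there is a self-adjoint $A$ such that $H$ is of class $C^2(A)$ and every real number lies in an open interval on which (\ref{mourre}) holds.
\end{theorem}

\begin{proof}
Put $\hbar=1$. For necessity take $A=-T$. For sufficiency, fix a bounded open interval $I$ on which (\ref{mourre}) holds. We use three known consequences of the hypotheses.
\begin{enumerate}
\item[(a)] For $f\in C_0^\infty(\BR)$ the first two commutators of $f(H)$ with $A$ are bounded \cite[Sec.~6.2]{ABG}.
\item[(b)] $H$ is purely absolutely continuous, and $w^{-1}f(H)w^{-1}=\int f(E)\Gamma(E)\,dE$ with $\Gamma(E)\ge0$ norm continuous in $E$. This is the limiting absorption principle \cite{ABG,Sah}.
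\item[(c)] For $g\in C_0^\infty(I)$, $a\in\BR$ and $0<c'<c$, the norm of $\one(A<a+c't)\,U_t\,g(H)\,\one(A>a)$ tends to zero as $t\to+\infty$ \cite[Thm.~1.1]{HSS}.
\end{enumerate}
Let $\psi=g(H)w^{-1}\phi$ with $g\in C_0^\infty(I)$. Applying (c) to $(H,A)$ and to $(-H,-A)$, and using density, we get $q_\psi(+\infty)=\|\psi\|^2$ and $q_\psi(-\infty)=0$. Choose a real $f\in C_0^\infty$ with $f(E)=E$ on $I$, and put $Y=\theta f(H)\theta^\perp$. Since $[f(H),\theta]=Y^*-Y$,
\be \|\psi\|^2\le\int|q_\psi'(t)|\,dt\le2\int|\langle U_t\psi,YU_t\psi\rangle|\,dt.\label{cross}\ee

We claim that $wYw$ is bounded. On operators of the form $Z=\theta Z\theta^\perp$ the map $Z\mapsto wZ+Zw$ equals $2+\mathrm{ad}_A$, and $Y_2=(2+\mathrm{ad}_A)^2Y$ is bounded by (a). Hence $e^{-rw}Ye^{-rw}$ has second derivative $e^{-rw}Y_2e^{-rw}$, and
\[ Y=\int_0^\infty r\,e^{-rw}Y_2e^{-rw}\,dr.\]
As $\int_0^\infty rw^2e^{-2rw}dr=1/4$, the Schwarz inequality gives $\|wYw\|\le\|Y_2\|/4$.

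Thus (\ref{cross}) implies $\|\psi\|^2\le C_I\int\|w^{-1}U_t\psi\|^2dt$. By (b) and Plancherel's theorem this reads
\[ \int|g(E)|^2\langle\phi,\Gamma(E)\phi\rangle\,dE\le2\pi C_I\int|g(E)|^2\|\Gamma(E)\phi\|^2dE.\]
Since $g$ and $\phi$ are arbitrary, $\Gamma(E)\le2\pi C_I\Gamma(E)^2$ on $I$. The nonzero spectrum of $\Gamma(E)$ therefore stays away from zero. The projection onto its range is then norm continuous, so its rank is locally constant, hence constant on $\BR$.

By (b), the map $g(H)w^{-1}\phi\mapsto g(E)\Gamma(E)^{1/2}\phi$, $g\in C_0^\infty(\BR)$, extends to a unitary operator onto $\int^\oplus\mathrm{Ran}\,\Gamma(E)\,dE$. So $H$ is equivalent to multiplication by $E$ on $L^2(\BR;\mathcal K)$ for a fixed Hilbert space $\mathcal K$, and $-i\,d/dE$ is a time operator.
\end{proof}

\begin{rem}\rm
Let $H=p^2/2m+V$, with $V$ continuous and $O(1+|x|^2)$. Suppose that $F$ and $\partial_1F$ are bounded and continuous, and that $F\ge b>0$ outside a ball $\Omega$. Then $H$ has a time operator if and only if it has no eigenvalues. Indeed, $H$ is of class $C^2(p_1)$ with $i[H,p_1]=\hbar F$, and $\one_\Omega(x)\one_I(H)$ is compact by local ellipticity. In the absence of eigenvalues its norm tends to zero as $I$ shrinks to a point, which gives (\ref{mourre}).
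\end{rem}

Existence does not settle the interpretation, because $e^{if(H)}Te^{-if(H)}$ is again a time operator for every real $f$. We must find one that refers to the screen.

\section{Nonrelativistic particle in a non-uniform field}

Consider on $L^2(\BR^d)$ the Hamiltonian
\be H=\frac{p^2}{2m}+V(x).\label{schr}\ee
We assume that $V$ is continuous and $O(1+|x|^2)$, and that the derivatives in (\ref{force}) are continuous and obey those bounds. Then $H$ is essentially self-adjoint on $C_0^\infty$ \cite{FL}. An example with $\Lambda=3$ is
\[ V=-2bx_1+b\ell\sin\big(x_1/\ell+f(x_2,\dots,x_d)\big),\]
where $f$ is any real continuous function.

Only the following property will be used.

\medskip\noindent\textbf{Condition (M).} \emph{$H$ and $A$ are self-adjoint on $\cH$. There is a bounded self-adjoint $B$ such that $B(s)=e^{isA/\hbar}Be^{-isA/\hbar}$ is strongly $C^3$ and, with $B_j=B^{(j)}(0)$,}
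\be e^{isA/\hbar}He^{-isA/\hbar}=H-\int_0^sB(r)\,dr,\label{M1}\ee
\be b\le B\le\Lambda b,\qquad\|B_j\|\le b/\ell^{\,j}\quad(j=1,2,3).\label{M2}\ee

For (\ref{schr}) it holds with $A=p_1$ and $B=F(x)$, since (\ref{M1}) is true on $C_0^\infty$ and passes to the closures. The screen $p_1=k$ corresponds to $A=p_1-k$.

\subsection{Construction of the time operator}

Let $\tau=\hbar/(b\ell)$. For a positive integer $\sigma$ define the slab around the screen, and the total time spent in it, by
\be P=\one(|A|\le\sigma\hbar/\ell),\qquad N=\int_\BR U_t^*PU_t\,dt.\ee
Following \cite{BF}, we take the normalized mean time of presence in the slab:
\be T=N^{-1/2}\Big(\int_\BR t\,U_t^*PU_t\,dt\Big)N^{-1/2}.\label{T}\ee
Its domain consists of all $\psi$ with $\int t^2\|PU_tN^{-1/2}\psi\|^2dt<\infty$. The integrals are understood weakly.

\begin{theorem}\label{exist}
There are $\sigma$ and $C$, depending only on $\Lambda$, such that under Condition (M) one has $C^{-1}\tau\le N\le C\tau$, and (\ref{T}) is a self-adjoint operator satisfying (\ref{cov}). If $B$ is a constant, then $T=-A/B$.
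\end{theorem}

In the proofs of Lemma \ref{prop} and Theorems \ref{exist} and \ref{acc} we measure $A$, $H$, $t$ in the units $\hbar/\ell$, $b\ell$, $\tau$. Thus $\hbar=b=\ell=1$. The letter $C$ denotes constants depending only on $\Lambda$.

We first need minimal and maximal velocity estimates of the kind found in \cite{HSS}, but without an energy cutoff and with uniform constants. The truncated complex translation in the proof is borrowed from \cite{JMP}.

\begin{lemma}\label{prop}
Let $t\ge0$ and $a,r\in\BR$. Whenever the indicated $\delta$ is positive,
\begin{align}
\|\one(A\le a-r)\,U_t\,\one(A\ge a)\|&\le e^{-\delta}+t\delta^{-4},&\delta&=r+t/2,\label{min}\\
\|\one(A\ge a+r)\,U_t\,\one(A\le a)\|&\le e^{-\delta}+t\delta^{-4},&\delta&=r-2\Lambda t.\label{max}
\end{align}
\end{lemma}

\begin{proof}
For real $\gamma$ with $|\gamma|\le1$ set
\[ H_\gamma=H-i\gamma B+\tfrac12\gamma^2B_1+\tfrac i6\gamma^3B_2,\qquad U^\gamma_t=e^{-itH_\gamma}.\]
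The imaginary part of $H_\gamma$ is $-\gamma(B-\gamma^2B_2/6)$, and the bracket lies between $1/2$ and $2\Lambda$. Hence $\|U_t^\gamma\|\le e^{-\gamma t/2}$ for $\gamma\ge0$, and $\|U^\gamma_t\|\le e^{2\Lambda|\gamma|t}$ for $\gamma\le0$.

By (M), $e^{isA}H_\gamma e^{-isA}-H$ is bounded and strongly $C^1$ in $(s,\gamma)$, so Duhamel's formula may be differentiated in both parameters. From $[A,H]=iB$ and $[A,B_j]=-iB_{j+1}$ we find $\partial_\gamma H_\gamma+[A,H_\gamma]=\gamma^3B_3/6$. Therefore
\be \partial_\gamma U^\gamma_t+[A,U^\gamma_t]=-\frac{i\gamma^3}{6}\int_0^tU^\gamma_{t-s}B_3U^\gamma_s\,ds.\label{duh}\ee

Take unit vectors $\phi,\chi$ with bounded spectral supports, contained in $\{A\le a-r\}$ and $\{A\ge a\}$ respectively. Put $f(\gamma)=\langle e^{\gamma A}\phi,U_t^\gamma e^{-\gamma A}\chi\rangle$. Then $|f(1)|\le e^{-\delta}$, and (\ref{duh}) gives $|f'(\gamma)|\le t\gamma^3e^{-\gamma\delta}/6$ on $[0,1]$. Integration yields $|f(0)|\le e^{-\delta}+t\delta^{-4}$, which is (\ref{min}). The same argument on $[-1,0]$, with supports in $\{A\ge a+r\}$ and $\{A\le a\}$, gives (\ref{max}).
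\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
\emph{Step 1: upper bound on $N$.} Let $P_j=\one(j\le A<j+1)$, $j\in\mathbb Z$. By (\ref{min}) and its adjoint, $\|P_jU_tP_j\|\le C(1+|t|)^{-3}$. Convolution with this kernel is therefore bounded on $L^2(\BR;\cH)$, that is, $\|\int U_t^*P_ju(t)\,dt\|^2\le C\|u\|^2$ for compactly supported $u$. By duality,
\be \nu_j^2:=\int\|P_jU_t\psi\|^2dt\le C\|\psi\|^2\label{nu}\ee
uniformly in $j$. Summing over $j$ gives $N\le C\sigma$ and
\be \int\|w^{-1}U_t\psi\|^2dt\le C\|\psi\|^2.\label{smooth}\ee

\emph{Step 2: lower bound on $N$.} By (\ref{min}) and density, $q_\psi(+\infty)=\|\psi\|^2$ and $q_\psi(-\infty)=0$. Consequently
\[ \|\psi\|^2=\lim_{R\to\infty}\int_{-R}^R\big(q_\psi(t+1)-q_\psi(t)\big)dt\le\int\big|\langle U_{t+1}\psi,[\theta,U_1]U_t\psi\rangle\big|\,dt.\]
The operator $[\theta,U_1]=\theta U_1\theta^\perp-\theta^\perp U_1\theta$ contains only blocks $P_jU_1P_k$ in which exactly one of $j,k$ is negative. There are $2n$ such pairs with $|j-k|=n$, and each block has norm at most $Cn^{-4}$ by Lemma \ref{prop}. So $\|\psi\|^2\le C\sum|j-k|^{-4}\nu_j\nu_k$, the sum running over these pairs.

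If $n\le\sigma$, then $P_j,P_k\le P$, so $\nu_j\nu_k\le\langle\psi,N\psi\rangle$. For $n>\sigma$ we use (\ref{nu}). This gives
\[ \|\psi\|^2\le C\langle\psi,N\psi\rangle+C\sigma^{-2}\|\psi\|^2,\]
with $C$ independent of $\sigma$. We fix $\sigma$ so that $C\sigma^{-2}\le1/2$.

\emph{Step 3: a spectral gap.} Define $L:\cH\to L^2(\BR;\cH)$ by $(L\psi)(t)=PU_t\psi$. Then $L^*L=N$, and $J=LN^{-1/2}$ is an isometry. Put
\be \Pi=JJ^*,\qquad G=LL^*=JNJ^*,\qquad S=G^{1/2}=JN^{1/2}J^*.\ee
By Steps 1 and 2, the spectrum of $G$ lies in $\{0\}\cup[C^{-1},C]$. Moreover, $G$ is convolution with $PU_tP$, and $\|PU_tP\|\le C(1+|t|)^{-3}$ by (\ref{min}). So multiplication by a bounded function $\varphi(t)$ with Lipschitz constant at most $1$ satisfies
\[ \|[\varphi,G]\|\le\int|t|\,\|PU_tP\|\,dt\le C.\]
Now $\Pi$ and $S$ are Cauchy integrals of $(z-G)^{-1}$ and $\sqrt z\,(z-G)^{-1}$ over a fixed contour in $\mathrm{Re}\,z>0$ surrounding $[C^{-1},C]$. Since $[\varphi,(z-G)^{-1}]=(z-G)^{-1}[\varphi,G](z-G)^{-1}$, we obtain
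\be \|[\varphi,\Pi]\|+\|[\varphi,S]\|\le C.\label{lip}\ee

\emph{Step 4: self-adjointness.} We argue as for the position operator projected on an isolated energy band \cite{NN}. Let $\hat t$ be multiplication by $t$. Applying (\ref{lip}) to the truncations $\max(-n,\min(t,n))$ and letting $n\to\infty$ shows that $\Pi$ preserves $D(\hat t)$ and that $\|[\hat t,\Pi]\|\le C$. Hence
\be X=\Pi\hat t(1-\Pi)+(1-\Pi)\hat t\,\Pi\label{X}\ee
extends to a self-adjoint operator with $\|X\|\le C$. The operator $\hat t-X$ is self-adjoint on $D(\hat t)$ and is reduced by $\Pi$. Its part in $\mathrm{Ran}\,\Pi$ is unitarily equivalent to $J^*\hat tJ$, which is (\ref{T}) with the stated domain.

Since $N$ commutes with $U_s$, we have $(JU_s\psi)(t)=(J\psi)(t+s)$. This gives (\ref{cov}).

Finally, if $B$ is a constant, then $U_t^*AU_t=A+Bt$ and $N=2\sigma/B$. Formula (\ref{T}) gives $T=-A/B$ on vectors of bounded spectral support for $A$, and these form a core for $A$.
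\end{proof}

\subsection{The physical interpretation of $T$}

The number $q_\psi(t)$ is the Born probability of finding the particle beyond the screen at time $t$. We compare it with the distribution function
\[ \Phi_\psi(t)=\|\one(T\le t)\psi\|^2.\]

\begin{theorem}\label{acc}
Under Condition (M), every unit vector $\psi$ satisfies
\be \int_\BR|\Phi_\psi(t)-q_\psi(t)|\,dt\le C(\Lambda)\,\tau.\label{W}\ee
\end{theorem}

\begin{proof}
Let $u=J\psi$, let $\chi_t$ be the indicator function of $(-\infty,t]$, and let $M(t)=\langle u,\chi_tu\rangle$. Thus $M$ is the distribution function of the POVM. We compare both $q_\psi$ and $\Phi_\psi$ with $M$.

\emph{Step 1: $q_\psi$ and $M$.} For $a,t\ge0$, (\ref{min}) gives
\[ \|PU_t\one(A\ge a)\|+\|PU_{-t}\one(A\le-a)\|\le C(1+t+a)^{-3}.\]
We have $\theta w=\theta+\int_0^\infty\one(A\ge a)\,da$, and similarly for $\theta^\perp w$. Hence
\be \|PU_t\theta w\|+\|PU_{-t}\theta^\perp w\|\le C(1+t)^{-2}.\label{out}\ee

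Put $z_t=LU_t^*\theta U_t\psi-\chi_tL\psi$. Its value at $s$ is $PU_{s-t}\theta U_t\psi$ for $s>t$, and $-PU_{s-t}\theta^\perp U_t\psi$ for $s\le t$. By (\ref{out}),
\be \|z_t(s)\|\le C(1+|s-t|)^{-2}\|w^{-1}U_t\psi\|.\label{z}\ee
The vector $v=LN^{-1}\psi$ satisfies $\|v\|\le C$, $L^*v=\psi$ and $Sv=u$. Also $Su=L\psi$. Therefore
\[ q_\psi(t)-M(t)=\langle v,z_t\rangle+\langle v,[\chi_t,S]u\rangle.\]

The first term has $L^1$ norm at most $C$, by (\ref{z}), Young's inequality and (\ref{smooth}). Integrate the second against any compactly supported $\eta$ with $|\eta|\le1$. The result is $\langle v,[\varphi,S]u\rangle$ with $\varphi(s)=\int_s^\infty\eta(t)\,dt$, and (\ref{lip}) bounds it by $C$. Thus $\|q_\psi-M\|_1\le C$.

\emph{Step 2: $M$ and $\Phi_\psi$.} These are the distribution functions of $\hat t$ and of $\hat t-X$ in the state $u$. The estimate we need is related to the operator Zygmund inequality of \cite{AP}, and we prove it directly.

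For $z=x+iy$, $y>0$, let $R=(\hat t-z)^{-1}$ and $R_0=(\hat t-X-z)^{-1}$. Then
\[ R-R_0=-R_0XR_0+R_0XRXR_0.\]
The first term has zero expectation in $u$, because $R_0$ commutes with $\Pi$ and $\Pi X\Pi=0$. So $\zeta(z)=\langle u,(R-R_0)u\rangle$ obeys $|\zeta|\le\|X\|^2y^{-1}\|R_0u\|^2$, and
\be \int|\zeta(x+iy)|\,dx\le\pi\|X\|^2y^{-2}.\label{zeta}\ee

Let $D=M-\Phi_\psi$ and let $k_y(x)=y/(\pi(x^2+y^2))$ be the Poisson kernel. Then
\[ (k_y*D)(x)=\frac1\pi\int\arctan\frac{x-t}{y}\,dD(t).\]
This tends to zero as $y\to\infty$, and its $y$-derivative is $\pi^{-1}\mathrm{Re}\,\zeta(x+iy)$. By (\ref{zeta}), $\|k_y*D\|_1\le\|X\|^2/y$.

The function $\kappa=2k_1-k_2=6/(\pi(x^2+1)(x^2+4))$ is a probability density with $\int|x|\kappa\,dx=(4\ln2)/\pi<1$. Convolution with $\kappa$ therefore changes any distribution function by less than $1$ in $L^1$. We conclude that
\[ \|D\|_1\le2+\|\kappa*D\|_1\le2+\tfrac52\|X\|^2\le C.\qedhere\]
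\end{proof}

When $q_\psi$ is monotone, the left side of (\ref{W}) is the transport distance between the distribution of $T$ and the flux through the screen. It is the least average amount by which the values of $T$ must be shifted to reproduce the flux. The bound is of the time--energy type, since $b\ell$ is the work done by the weakest force over the length on which the field varies.

The remaining error cannot be removed. The reason is a momentum space version of the backflow effect \cite{BM}.

\begin{theorem}\label{opt}
Let $H$ be as in (\ref{schr}) and let $A=p_1$.
\begin{enumerate}
\item[(i)] If $\partial_1F\equiv0$, there is a time operator whose distribution function is exactly $q_\psi$ for every $\psi$.
\item[(ii)] Otherwise there is a unit vector $\psi$, independent of $\hbar$, such that $q_\psi'(0)<0$ for every $\hbar>0$. Moreover, there is $c>0$ such that, for all small $\hbar$ and every nondecreasing function $\Phi$,
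\be \int_\BR|\Phi(t)-q_\psi(t)|\,dt\ge c\hbar.\label{low}\ee
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Every $\ell$ is admissible in (\ref{force}). Letting $\ell\to\infty$ in (\ref{W}) shows that the continuous function $q_\psi$ is an almost everywhere limit of nondecreasing functions, so it is nondecreasing. The projections $U_t^*\theta U_t$ thus increase from $0$ to $1$. They form the spectral family of an operator satisfying (\ref{cov}).

(ii) Consider functions $\psi_\pm$ with Fourier transforms in $C_0^\infty(\{\pm k_1>0\})$. Suppose that $\langle\psi_+,V\psi_-\rangle=0$ for all of them. Convolutions of test functions supported in the open half-space $k_1<0$ are dense among the test functions on it. Since $V$ is real, the tempered distribution $\hat V$ is then supported in $\{k_1=0\}$. Having finite order, it is annihilated by a power of $k_1$, so $V$ is a polynomial in $x_1$. As $F$ is bounded, $\partial_1F\equiv0$, contrary to the assumption.

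Adjusting a phase, we can therefore choose a unit vector $\psi=\psi_++\psi_-$ with $\mathrm{Im}\langle\psi_+,V\psi_-\rangle<0$. The kinetic energy commutes with $\theta$, so
\[ \hbar\,q_\psi'(0)=2\,\mathrm{Im}\langle\psi_+,V\psi_-\rangle<0.\]

The projection $\theta$ does not depend on $\hbar$. As $\hbar\to0$, $H\to V$ on the common core $C_0^\infty$, so $e^{-isH}\to e^{-isV}$ strongly \cite[Thms.~VIII.21, VIII.25]{RS}. Hence $q_\psi(\hbar s)\to q^0(s)=\|\theta e^{-isV}\psi\|^2$. The function $q^0$ has the same negative derivative at zero, so for some $\epsilon>0$
\[ 2c:=\int_{-\epsilon}^0q^0\,ds-\int_0^\epsilon q^0\,ds>0.\]
For nondecreasing $\Phi$, the left side of (\ref{low}) is at least
\[ \int_{-\epsilon\hbar}^0(q_\psi-\Phi)\,dt+\int_0^{\epsilon\hbar}(\Phi-q_\psi)\,dt\ge\int_{-\epsilon\hbar}^0q_\psi\,dt-\int_0^{\epsilon\hbar}q_\psi\,dt.\]
By dominated convergence the last expression is $\hbar(2c+o(1))$.
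\end{proof}

The function $\Phi$ in (\ref{low}) is arbitrary. Neither a POVM nor a prescription nonlinear in the state can improve on the order attained by the self-adjoint operator $T$.

\begin{rem}[Interacting particles]\rm
For several particles let $A$ be the first component of the total momentum. Translation invariant interactions drop out of (\ref{M1}), provided $H$ is essentially self-adjoint on $C_0^\infty$. Theorems \ref{exist} and \ref{acc} then hold whenever the total external force obeys (\ref{force}), with $\partial_1$ the derivative under a common translation. The constants do not depend on the interactions.
\end{rem}

\begin{rem}[Curved screens]\label{curved}\rm
Let the screen be $\{a(p)=0\}$ and take $A=a(p)$. Suppose that $V$ and $a$ are real and smooth, with bounded derivatives of all positive orders, and that $-\nabla V(x)\cdot\nabla a(p)\ge2b$ for all $x,p$. By the semiclassical calculus \cite[Ch.~4]{Zw}, $B=(i/\hbar)[V,a(p)]$ has symbol $-\nabla V\cdot\nabla a+O(\hbar)$, and $B$ and $B_j=(i/\hbar)^j\mathrm{ad}_A^jB$ are bounded uniformly in $\hbar\le1$. G{\aa}rding's inequality gives $B\ge b$ for small $\hbar$. Equation (\ref{M1}) follows by differentiation on the Schwartz space, which is a core for $H$ invariant under $e^{isA/\hbar}$. So for small $\hbar$ such a screen has a time operator with error $O(\hbar)$.
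\end{rem}

\section{Time operator for a relativistic particle}

In this section the speed of light is $1$, and $H_0=\boldsymbol\alpha\cdot p+\beta m$, with $m>0$, acts on $L^2(\BR^3)^4$.

\subsection{Construction in a non-uniform electric field}

Let the electrostatic energy $V$ satisfy the assumptions of Section 3, and let
\be H_e=H_0+V(x).\ee
This operator is essentially self-adjoint on $C_0^\infty$. For smooth $V$ this is \cite[Thm.~4.3]{Th}, and a continuous $V$ differs from a smooth one by a bounded function.

Since $H_0$ commutes with translations, Condition (M) holds with $A=p_1$ and $B=F(x)$. Hence (\ref{T}) defines a time operator $T_e$ obeying (\ref{main}), with the same constant and for every $\hbar$. In a uniform field $T_e=-p_1/F$, which is the operator of \cite{SJ} up to sign. Theorem \ref{opt} also remains true. In its proof the limit of $H_e$ is $\beta m+V$, and $\beta$ commutes with $\theta$.

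\subsection{Construction in a non-uniform gravitational field}

Consider the metric $ds^2=n(x_1)^2dt^2-dx^2$ and the symmetrized Hamiltonian
\be H_g=\tfrac12(nH_0+H_0n).\ee
The uniform field of \cite{SJ} is $n=1+gx_1$. As in that paper, $H_g$ acts on the whole space, including the region beyond the horizon $n=0$. We assume that $n$ is smooth, that all its derivatives of positive order are bounded, and that $n'\ge g_0>0$. The propagation speed $|n|$ grows linearly, so $H_g$ is essentially self-adjoint on $C_0^\infty$ by Chernoff's theorem \cite{Ch}.

The classical force $-n'H_0$ is unbounded and changes sign with the energy, so $p_1$ does not satisfy (M). We use instead minus the rapidity,
\be A=-\operatorname{artanh}(p_1H_0^{-1}),\ee
which is the variable found in \cite{SJ} for the uniform field.

\begin{theorem}\label{grav}
Fix $n$ and $m$. For all sufficiently small $\hbar$, formula (\ref{T}) defines a time operator $T_g$ for $H_g$, and $\int|\Phi_\psi-q_\psi|\,dt\le C(n,m)\,\hbar^{1/3}$ for every unit vector $\psi$. If $n=1+gx_1$, then $T_g=g^{-1}\operatorname{artanh}(p_1H_0^{-1})$.
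\end{theorem}

\begin{proof}
The momenta $p_2,p_3$ are conserved, so we fix them. Put
\[ \mu=(m^2+p_2^2+p_3^2)^{1/2},\qquad h=\hbar/\mu\le\hbar/m,\qquad\xi=p_1/\mu=-ih\partial_1.\]
The matrix $\tilde\beta=(\alpha_2p_2+\alpha_3p_3+\beta m)/\mu$ has square $1$ and anticommutes with $\alpha_1$. With $\langle\xi\rangle=(1+\xi^2)^{1/2}$ define
\[ \varepsilon(\xi)=\alpha_1\xi+\tilde\beta,\qquad\lambda(\xi)=\varepsilon(\xi)/\langle\xi\rangle,\qquad\rho(\xi)=\lambda(\xi)\operatorname{arsinh}\xi.\]
Then $H_0=\mu\varepsilon$, $A=-\rho$ and $\lambda^2=1$. From $\lambda'\lambda+\lambda\lambda'=0$ we get
\be \rho'=\lambda/\langle\xi\rangle+\lambda'\operatorname{arsinh}\xi,\qquad\tfrac12(\rho'\varepsilon+\varepsilon\rho')=1.\label{rho}\ee

Let $\Sigma^r$ be the class of matrix symbols $f$ with $|\partial_x^j\partial_\xi^kf|\le C_{jk}\langle\xi\rangle^{r-k}$, uniformly in $h\le1$ and in $p_2,p_3$. Let $\Psi^r$ be the corresponding class of semiclassical operators. We use the standard rules \cite[Chs.~4, 9]{Zw}:
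\begin{itemize}
\item operators in $\Psi^0$ are uniformly bounded;
\item a product of operators in $\Psi^r$ and $\Psi^{r'}$ has the product symbol modulo $h\Sigma^{r+r'-1}$;
\item an amplitude $f(x,y,\xi)$ of order $r$ gives the symbol $f(x,x,\xi)$ modulo $h\Sigma^{r-1}$.
\end{itemize}
Here $\varepsilon\in\Sigma^1$, $\lambda'\in\Sigma^{-2}$, $\rho'\in\Sigma^{-1}$ and $\rho\in\Sigma^{1/4}$.

The operator $Q=(i/h)[n,A]$ has the amplitude
\[ \rho'(\xi)\int_0^1n'\big(y+s(x-y)\big)\,ds,\]
so its symbol is $n'\rho'$ modulo $h\Sigma^{-2}$. Since $A$ commutes with $\varepsilon$, (\ref{rho}) gives
\be B=\frac i\hbar[H_g,A]=\tfrac12(Q\varepsilon+\varepsilon Q)\in n'(x_1)+h\Psi^{-1}.\label{Bg}\ee
Thus $g_0/2\le B\le2\sup n'$ for small $\hbar$, uniformly in $p_2,p_3$.

The amplitude formula with $n'$ in place of $n$ gives $[A,n']\in h\Psi^{-1}$. A commutator with $A$ raises the order by at most $1/4$. Hence $\mathrm{ad}_A^jB\in h\Psi^{-1+j/4}$, and $\|B_j\|\le C\hbar^{1-j}$ for $j=1,2,3$. So (\ref{M2}) holds with $b=g_0/2$ and $\ell=c\hbar^{2/3}$ for a small $c>0$.

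Equation (\ref{M1}) and the differentiability of $B(s)$ hold on the Schwartz space, as in Remark \ref{curved}, and extend by closure. Theorems \ref{exist} and \ref{acc} now apply with $\tau=O(\hbar^{1/3})$. If $n'=g$, then $Q=g\rho'$ and $B=g$ exactly, so $T_g=-A/g$.
\end{proof}

\subsubsection{The physical interpretation of $T_g$}

By Hamilton's equations the classical rapidity decreases at the rate $n'(x_1)$, whatever the sign of the energy. It vanishes at the top of the trajectory. The operator $T_g$ gives the coordinate time of this event, with an error that is uniform over all energies.

\subsection{Covariance of the time operators}

Formula (\ref{T}) involves only $H$ and $P$. A unitary operator that transforms the field and the screen, such as a translation or a rotation, therefore transforms $T$ accordingly. Adding a constant to $H$ leaves $T$ unchanged.

Time reversal $\Theta$ is antiunitary, commutes with $H$, and sends both the momentum and the rapidity to their negatives. Thus $\Theta U_t\Theta^{-1}=U_{-t}$ and $\Theta P\Theta^{-1}=P$. For the screen $p_1=0$ it follows that
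\be \Theta T\Theta^{-1}=-T.\ee

\section{Eigenvalues and eigenfunctions of the time operator}

We return to the units $\hbar=b=\ell=1$ and apply to $L^2(\BR;\cH)$ the Fourier transform with kernel $e^{iEt}/\sqrt{2\pi}$. Then $\hat t$ becomes $-i\,d/dE$, and $H$, carried over by $J$, becomes multiplication by $E$. The operator $G$ becomes multiplication by
\be G(E)=\int e^{iEt}PU_tP\,dt,\ee
which is norm $C^1$ with bounded derivative. By continuity every $G(E)$ has the spectral gap of $G$. Its range projection $\Pi(E)$ is therefore also norm $C^1$ with bounded derivative.

Let $W(E)$ be Kato's parallel transport \cite{Kato}, the unitary solution of
\be W'(E)=[\Pi'(E),\Pi(E)]\,W(E),\qquad W(0)=1.\ee
It satisfies $\Pi(E)W(E)=W(E)\Pi(0)$ and $\Pi(E)W'(E)\Pi(0)=0$. Write the transform of $J\psi$ as $W(E)f(E)$, with $f\in L^2(\BR;\mathrm{Ran}\,\Pi(0))$. In this representation
\be (Hf)(E)=Ef(E),\qquad(Tf)(E)=-if'(E).\ee

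So $T$ has purely absolutely continuous spectrum $\BR$, of multiplicity $\mathrm{rank}\,\Pi(0)$. Its generalized eigenfunctions with eigenvalue $t$ are $e^{iEt}W(E)\eta$, where $\eta\in\mathrm{Ran}\,\Pi(0)$. The description of $T$ as a covariant derivative, obtained in \cite{BF} under spectral assumptions, thus follows from Condition (M) and holds for infinite multiplicity as well.

\section{Conclusions}

A time of arrival operator in the momentum space does not require a uniform field. A force obeying (\ref{force}) is enough, both for Schr\"odinger and for Dirac particles. Self-adjointness and the canonical commutation relation hold exactly. Exact agreement with the flux through the screen is possible if and only if $\partial_1F\equiv0$. In all other cases the best possible error is of order $\hbar$, and the operator (\ref{T}) attains this order in all states at once.

We have not determined the best constant $C(\Lambda)$, or the least smoothness under which (\ref{main}) holds. The relativistic gravitational result is limited to plane-symmetric metrics and small $\hbar$, and we do not know whether its exponent $1/3$ can be raised to $1$.

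\begin{thebibliography}{99}
\bibitem{AH} A. Arai and F. Hiroshima, Ultra-weak time operators of Schr\"odinger operators, arXiv:1607.04702.
\bibitem{Kij} J. Kijowski, Rep. Math. Phys. 6 (1974) 361.
\bibitem{SJ} A. M. Schlichtinger and A. Jadczyk, Time of arrival operator in the momentum space, arXiv preprint (February 2022).
\bibitem{AvH} J. E. Avron and I. W. Herbst, Commun. Math. Phys. 52 (1977) 239.
\bibitem{Her} I. W. Herbst, Math. Z. 155 (1977) 55.
\bibitem{AIIS} T. Adachi, K. Itakura, K. Ito and E. Skibsted, Stationary scattering theory for one-body Stark operators, I, arXiv:1905.03539.
\bibitem{Ben} F. Bentosela, R. Carmona, P. Duclos, B. Simon, B. Souillard and R. Weder, Commun. Math. Phys. 88 (1983) 387.
\bibitem{CK} M. Christ and A. Kiselev, Absolutely continuous spectrum of Stark operators, arXiv:math/0110141.
\bibitem{RT} S. Richard and R. Tiedra de Aldecoa, On a new formula relating localisation operators to time operators, arXiv:0908.2826.
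\bibitem{BF} R. Brunetti and K. Fredenhagen, Time of occurrence observable in quantum mechanics, Phys. Rev. A 66 (2002) 044101.
\bibitem{Beau} M. Beau, M. Barbier, R. Martellini and L. Martellini, Time-of-arrival distributions for continuous quantum systems and application to quantum backflow, arXiv:2405.02018.
\bibitem{Mou} E. Mourre, Commun. Math. Phys. 78 (1981) 391.
\bibitem{ABG} W. O. Amrein, A. Boutet de Monvel and V. Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.
\bibitem{Sah} J. Sahbani, The conjugate operator method for locally regular Hamiltonians, J. Operator Theory 38 (1997) 297.
\bibitem{HSS} W. Hunziker, I. M. Sigal and A. Soffer, Minimal escape velocities, arXiv:math-ph/0002013.
\bibitem{FL} W. G. Faris and R. B. Lavine, Commun. Math. Phys. 35 (1974) 39.
\bibitem{JMP} A. Jensen, E. Mourre and P. Perry, Ann. Inst. H. Poincar\'e 41 (1984) 207.
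\bibitem{NN} A. Nenciu and G. Nenciu, Commun. Math. Phys. 190 (1998) 541.
\bibitem{AP} A. B. Aleksandrov and V. V. Peller, Operator H\"older--Zygmund functions, Adv. Math. 224 (2010) 910.
\bibitem{BM} A. J. Bracken and G. F. Melloy, J. Phys. A 27 (1994) 2197.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I}, Academic Press, 1980.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\bibitem{Th} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.
\bibitem{Ch} P. R. Chernoff, J. Funct. Anal. 12 (1973) 401.
\bibitem{Kato} T. Kato, J. Phys. Soc. Japan 5 (1950) 435.
\end{thebibliography}
\end{document}
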